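\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{{\bf 1}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{dfn}{Definition}[section]
\newtheorem{pro}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\Large Primary Vectors of Vertex Operator Algebras\\
with Central Charge Greater than One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a strongly rational vertex operator algebra with positive conformal
weights and central charge $c>1$, and let $N$ be the least positive weight of a
primary vector. We bound the number of primary vectors above weight $N$ from
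both sides, uniformly in $V$. It follows that $N=O(r^{3})$ if $V$ has $r$ strong
generators, and that the number of primary vectors of weight $N$ is bounded in
terms of $c$ alone when $N\geq c+1$.
\end{abstract}

\section{Introduction}
The charge conjugation orbifolds $V_{L}^{+}$, whose fusion rules were determined
by Abe \cite{A}, form an infinite family of rational vertex operator algebras of
central charge one. If the generator of $L$ has square length $2k$, then
$V_{L}^{+}$ is generated by the Virasoro element and two primary vectors of
weights $4$ and $k$ (see \cite{DG}). So a generator may have arbitrarily large
weight even though the central charge and the number of generators are fixed. The
\emph{least} positive weight $N$ of a primary vector behaves differently. For
$c<1$ it is unbounded along the simple current extensions of the unitary minimal
models. For $c=1$ the recent classification \cite{CGG,GR,X} shows that
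$N\leq36$. In this paper we study $N$, and the primary vectors which follow it,
for $c>1$, where no classification is available.

For holomorphic vertex operator algebras H\"ohn \cite{Ho} proved that
$N\leq c/24+1$. This fails for rational ones: the fixed point algebra of the
Monster in the moonshine module has $c=24$ and $N=12$ (cf. \cite{M}). Algebras
with two or three generators of small weights were studied by solving the Jacobi
identities one weight at a time in \cite{B,KW}. Recently it was shown in
\cite{Gap} that general chiral algebras with a fixed $c>1$ can have arbitrarily
large $N$. The characters of those examples diverge, and \cite{Gap} asks whether
convergence of the character bounds $N$.

We treat two classes at the same time. One consists of the strongly rational
vertex operator algebras whose irreducible modules other than the algebra itself
have positive lowest weights (we call them positive). The other consists of the
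chiral algebras of unitary modular invariant theories with discrete spectrum,
which need not be rational. Let $V$ belong to either class, with $c>1$, and
suppose that $V$ is not the Virasoro algebra. We prove the following (see Theorem
\ref{Main}).
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $N\geq c+1$, then the space of primary vectors of weight $N$ has
dimension at most $40e^{3c}$, however large $N$ is. This is an analogue of
bounding the kissing number of a lattice by its rank.
\item If $N$ is large, then the number of primary vectors of weight at most
$(\sqrt{N}+s)^{2}$ lies between two exponentially growing functions of $s$ which
depend only on $c$.
\item If $V$ is strongly generated by $r$ vectors of arbitrary weights, then
$$N\leq(c+150)(c+150+3\log r)^{2}.$$
\end{enumerate}
In the rational case we also bound $N$ by the lowest weight and the fusion rules
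of any one nontrivial irreducible module. Since $c\leq r$ in that case, (iii)
and the known results for $c\leq1$ give a classification (Corollary \ref{Class}):
a positive strongly rational vertex operator algebra with $r$ strong generators,
and with no primary vector of positive weight up to an explicit bound of order
$r^{3}$, is a unitary minimal model or its $\Z_{2}$ simple current extension.

We do not obtain a bound for $N$ in terms of $c$ alone, and so we do not settle
the question of \cite{Gap}. For the two classes above we reduce it to counting
generators: if $N$ is unbounded along a sequence with bounded $c>1$, then the
number of strong generators must grow exponentially in $\sqrt{N}$.

The method is as follows. Put $\xi=(c-1)/24$ and place a unit mass at the point
$\sqrt{h-\xi}$ for each primary vector of weight $h$. Let $u(y,t)$ be the result
of smoothing these masses by a Gaussian of width $\sqrt{t}$ centered at $y$. The
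modular transform of the character of $V$ is a \emph{nonnegative} combination of
Virasoro characters. This shows that $u(y,t)$ agrees, up to an error controlled
by $u(0,t)$, with a logarithmically convex function of $y$ whose logarithmic
slope is at most $4\pi\sqrt{\xi}$. The bound on the slope forbids a sudden jump
in the number of primary vectors, and (i) follows. For the lower bound we use
the relation $L(-1)\1=0$. It makes the contribution of the vacuum to $u$ of order
$1/t$, while a single primary vector contributes at least $1/2$. So the convex
function must already be increasing at the first primary vector, and then it
increases exponentially from there on. Finally, all primary vectors of weights
less than $2N$ are needed as strong generators, and (iii) follows.

Several ingredients have earlier sources. The positivity of the modular kernel of
the Virasoro vacuum is read off from \cite{ZZ}. The limit which isolates the
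chiral algebra of a modular invariant theory was used in \cite{ACHMP} to bound
the growth of its character. Absorbing a tail of heavy states into the quantity
being estimated is an idea of \cite{HKS}, and the use of test functions to count
states in an interval is as in \cite{MZ}. The problem is similar to that of
supertransitivity for subfactors, where the numbers of lowest weight vectors are
also moments of a positive measure (cf. \cite{J}).

Section \ref{S2.1} collects facts on primary vectors and strong generators, and
Section \ref{S2.2} those on characters and fusion rules. In Section \ref{S2.3} we
isolate the positivity property shared by our two classes. Section \ref{S3.1}
contains the summation formula for $u(y,t)$. The main theorem is stated in
Section \ref{S3.2}; its upper bounds are proved in Section \ref{S3.3} and its
lower bounds in Section \ref{S3.4}. The classification is deduced in Section
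\ref{S3.5}.

\section{Preliminaries}
In Section \ref{S2.1} we decompose a vertex operator algebra under the Virasoro
algebra. In Section \ref{S2.2} we quote results of \cite{Z,Hu,DJX}, and in
Section \ref{S2.3} we define vertex operator algebras of positive type.

Throughout, $(V,Y,\1,\w)$ is a simple self-dual vertex operator algebra over
$\C$ with $V=\bigoplus_{n\geq0}V_{n}$ and $V_{0}=\C\1$. We write
$V_{+}=\bigoplus_{n>0}V_{n}$. Except in Sections \ref{S2.2} and \ref{S3.5}, the
central charge $c$ is a real number greater than $1$, and
$$\xi=\frac{c-1}{24},\qquad \sigma=4\pi\sqrt{\xi},\qquad
\ep=e^{-2\pi}<\frac{1}{500}.$$

\subsection{Primary vectors and strong generators}\label{S2.1}
A vector $v\in V_{h}$ is \emph{primary} if $L(n)v=0$ for all $n>0$. Let $P_{h}$
be the space of primary vectors of weight $h$, and put
$$n_{h}=\dim P_{h},\qquad N=\inf\{\,h\geq1\mid n_{h}\neq0\,\}.$$

We regard characters as functions of $t>0$, that is,
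$Z_{M}(t)=\tr_{M}\,e^{-2\pi t(L(0)-c/24)}$. Likewise we put
$\eta(t)=e^{-\pi t/12}\prod_{n\geq1}(1-e^{-2\pi nt})$, so that
$\eta(1/t)=\sqrt{t}\,\eta(t)$. Let $L(c,h)$ be the irreducible Virasoro module of
lowest weight $h$, and $\chi_{h}$ its character. Since $c>1$, the Kac determinant
formula shows that the Verma module of lowest weight $h>0$ is irreducible, and
that the Verma module of lowest weight $0$ becomes irreducible when its singular
vector of weight one is factored out (see \cite{KR}). Hence
\begin{equation}\label{Vir}
\eta(t)\chi_{h}(t)=e^{-2\pi t(h-\xi)}\quad(h>0),\qquad
\eta(t)\chi_{0}(t)=e^{2\pi t\xi}(1-e^{-2\pi t}).
\end{equation}

\begin{lem}\label{Dec}
As a Virasoro module, $V\cong L(c,0)\oplus\bigoplus_{h\geq1}L(c,h)^{\oplus n_{h}}$.
In particular $V_{h}=P_{h}\oplus\sum_{n>0}L(-n)V_{h-n}$, and $N<\infty$ unless
$V=L(c,0)$.
\end{lem}
\begin{proof}
The invariant bilinear form of $V$ is symmetric and nondegenerate, and $L(n)$ is
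adjoint to $L(-n)$. Let $W\neq0$ be a Virasoro submodule on which the form is
nondegenerate, and let $h$ be its lowest weight. Then $W_{h}$ has an orthonormal
basis, which consists of primary vectors. These vectors generate mutually
orthogonal copies of $L(c,h)$ on which the form is nondegenerate; for $h=0$ we use
$L(-1)\1=0$. Their orthogonal complement in $W$ is again nondegenerate and has no
vector of weight $h$. Starting with $W=V$ and repeating this gives the lemma.
\end{proof}

We say that homogeneous vectors $u^{1},\ldots,u^{r}\in V_{+}$ \emph{strongly
generate} $V$ if $V$ is spanned by the vectors
$u^{i_{1}}_{-m_{1}}\cdots u^{i_{k}}_{-m_{k}}\1$ with $k\geq0$ and $m_{j}\geq1$.

\begin{lem}\label{Gen}
Suppose that $3\leq N<\infty$ and that $V$ is strongly generated by $r$ vectors.
Then $r\geq1+\sum_{1\leq h<2N}n_{h}$.
\end{lem}
\begin{proof}
Let $C$ be the span of $L(-1)V$ and the vectors $u_{-1}w$ with $u,w\in V_{+}$.
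The strong generators span $V_{+}/C$, so $r\geq\dim V_{+}/C$. Since $V_{1}=0$, we
have $\w\notin C$. By Lemma \ref{Dec} it remains to show that
$C\cap V_{h}\subset\sum_{n>0}L(-n)V$ for $h<2N$.

Let $u,w\in V_{+}$ be homogeneous with $\wt(u)+\wt(w)<2N$. By skew symmetry
$u_{-1}w-w_{-1}u\in L(-1)V$, so we may assume that $\wt(u)<N$. Then $u$ lies in
the subalgebra generated by $\w$. Hence $u_{-1}w$ is a linear combination of
vectors $L(m_{1})\cdots L(m_{k})w$ with $m_{1}\leq\cdots\leq m_{k}$ and
$m_{1}+\cdots+m_{k}=-\wt(u)<0$. In each of them $m_{1}<0$.
\end{proof}

\subsection{Characters, fusion rules and quantum dimensions}\label{S2.2}
The algebra $V$ is \emph{strongly rational} if, in addition to our standing
assumptions, it is rational and $C_{2}$-cofinite. It then has finitely many
irreducible modules $M^{0}=V,M^{1},\ldots,M^{m}$, and $c$ and their lowest weights
$h_{0}=0,h_{1},\ldots,h_{m}$ are rational numbers (see \cite{DLM}). We call $V$
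\emph{positive} if $h_{j}>0$ for $j\neq0$. Unitarity is not assumed. The fusion
rules are denoted by $N_{ij}^{k}$.

\begin{thm}[\cite{Z,Hu,DJX}]\label{Smat}
Let $V$ be positive and strongly rational. The characters $Z_{M^{i}}(t)$ converge
for all $t>0$, and there is a symmetric matrix $(S_{ij})$ with the following
properties.

\noindent{\rm(1)} $Z_{M^{i}}(1/t)=\sum_{j}S_{ij}Z_{M^{j}}(t)$, and $S_{0j}>0$ for
all $j$.

\noindent{\rm(2)} The eigenvalues of the matrix $(N_{ij}^{k})_{j,k}$ are the
numbers $S_{ij}/S_{0j}$. Its spectral radius is the quantum dimension
$d_{i}=S_{i0}/S_{00}$, and $d_{i}\geq1$.

\noindent{\rm(3)} The global dimension $D=\sum_{i}d_{i}^{2}$ equals $S_{00}^{-2}$.
\end{thm}

By (2) we have $d_{i}\leq\max_{j}\sum_{k}N_{ij}^{k}$ and
$|S_{ij}|\leq d_{i}S_{0j}$. The second inequality and (1) give
\begin{equation}\label{Dom}
Z_{M^{i}}(t)\leq d_{i}Z_{V}(t)\qquad(t>0).
\end{equation}

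\subsection{Vertex operator algebras of positive type}\label{S2.3}
\begin{dfn}\label{Pos}
We say that $V$ is {\rm of positive type} if $Z_{V}(t)$ converges for all $t>0$
and there is a nonnegative Borel measure $\mu$ on $[0,\infty)$ such that
$$Z_{V}(1/t)=\int\chi_{h}(t)\,d\mu(h)\qquad\mbox{for all $t>0$}.$$
\end{dfn}
We write $\mu_{0}=\mu(\{0\})$.

\begin{pro}\label{Ex}
{\rm(1)} If $V$ is positive and strongly rational, then $V$ is of positive type
with $\mu_{0}=D^{-1/2}$.

\noindent{\rm(2)} Let $(h_{k},h_{k}')$ be a sequence in $[0,\infty)^{2}$ and let
$c'\in\R$. Suppose that
$$Z(t,s)=\sum_{k}\chi_{h_{k}}(t)\,e^{-2\pi s(h_{k}'-c'/24)}$$
converges and satisfies $Z(1/t,1/s)=Z(t,s)$ for all $t,s>0$, and that
$Z_{V}(t)=\sum_{h_{k}'=0}\chi_{h_{k}}(t)$. Then $V$ is of positive type.
\end{pro}
The hypothesis of (2) is what we mean by saying that $V$ is the chiral algebra of
a unitary modular invariant theory with discrete spectrum.

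\begin{proof}
(1) Each $Z_{M^{j}}$ is the sum of the characters $\chi_{h}$ of the Virasoro
composition factors of $M^{j}$. Here $h\geq0$, and $h=0$ occurs only for $j=0$,
with multiplicity one. So (1) follows from Theorem \ref{Smat}.

(2) By dominated convergence,
$$Z_{V}(1/t)=\lim_{s\to\infty}e^{-\pi sc'/12}Z(1/t,s)
=\lim_{s\to\infty}e^{-\pi sc'/12}Z(t,1/s).$$
By (\ref{Vir}) there are numbers $m_{s}\geq0$ and nonnegative measures $\nu_{s}$
such that
$$e^{-2\pi t\xi}\eta(t)Z_{V}(1/t)=\lim_{s\to\infty}
\Big(m_{s}(1-e^{-2\pi t})+\int e^{-2\pi th}d\nu_{s}(h)\Big)$$
for all $t>0$. The $m_{s}$ are bounded for large $s$, so they converge to some
$m\geq0$ along a sequence. Along it the Laplace transforms of the $\nu_{s}$
converge for all $t>0$. By the continuity theorem \cite[XIII.1]{F}, the limit is
the Laplace transform of a nonnegative measure $\nu$ on $[0,\infty)$. Then
$\mu=\nu+m\delta_{0}+\nu(\{0\})\delta_{1}$ has the required property.
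\end{proof}

\section{The distribution of primary vectors}
In Section \ref{S3.1} we compare a smoothed count of primary vectors with a
logarithmically convex function. After stating the main theorem in Section
\ref{S3.2}, we prove it in two steps: the first uses the bound on the slope of
this function (Section \ref{S3.3}), and the second uses its convexity (Section
\ref{S3.4}). Until the end of Section \ref{S3.4}, $V$ is of positive type.

\subsection{A summation formula}\label{S3.1}
For $h\geq0$ put $x_{h}=\sqrt{h-\xi}$, which is nonnegative for $h\geq\xi$ and
purely imaginary for $h<\xi$. For $y\in\R$ and $t>0$ define
\begin{align*}
g_{h}(y,t)&=\tfrac12\Big(e^{-2\pi(x_{h}-y)^{2}/t}+e^{-2\pi(x_{h}+y)^{2}/t}\Big),\\
k_{h}(y,t)&=\sqrt{t}\,e^{-2\pi tx_{h}^{2}}\cos(4\pi x_{h}y).
\end{align*}
Both are real, and $|g_{h}(y,t)|\leq e^{2\pi\xi/t}$. Our smoothed count is
$$u(y,t)=g_{0}(y,t)-g_{1}(y,t)+\sum_{h\geq1}n_{h}g_{h}(y,t).$$

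\begin{lem}\label{Sum}
For all $y\in\R$ and $t>0$,
$$u(y,t)=\int k_{h}(y,t)\,d\mu(h)-\mu_{0}k_{1}(y,t).$$
\end{lem}
\begin{proof}
By Lemma \ref{Dec} and (\ref{Vir}), we have $u(0,t)=\eta(1/t)Z_{V}(1/t)$. So the
case $y=0$ is Definition \ref{Pos}. In particular $\sum n_{h}e^{-\beta h}$ and
$\int e^{-\beta h}d\mu(h)$ are finite for every $\beta>0$. The variable $y$
introduces only factors $e^{O(\sqrt{h})}$. Hence both sides converge absolutely
and locally uniformly to holomorphic functions of $y\in\C$ and $\mathrm{Re}\,t>0$.

The functions $t^{-1/2}g_{h}$ and $t^{-1/2}k_{h}$ are even in $y$ and satisfy
$\partial_{y}^{2}f=8\pi\partial_{t}f$. So the same is true of $t^{-1/2}$ times the
difference of the two sides. This function vanishes at $y=0$ for all $t>0$, and
the differential equation shows that all its Taylor coefficients in $y$ vanish.
\end{proof}

We single out the contribution of the weights below $\xi$ by putting
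$$\Lambda(y,t)=\int_{[0,\xi)}k_{h}(y,t)\,d\mu(h)
=\sqrt{t}\int_{[0,\xi)}e^{2\pi t(\xi-h)}\cosh\big(4\pi y\sqrt{\xi-h}\,\big)\,d\mu(h).$$

\begin{pro}\label{Comp}
Fix $t\geq1$.

\noindent{\rm(1)} The function $y\mapsto\Lambda(y,t)$ is either identically zero,
or positive and logarithmically convex.

\noindent{\rm(2)} $\Lambda(y+s,t)\leq e^{\sigma s}\Lambda(y,t)$ for $s\geq0$.

\noindent{\rm(3)} $(1-\ep)\Lambda(y,t)-u(0,t)\leq u(y,t)\leq
(1+\ep)\Lambda(y,t)+u(0,t)$.
\end{pro}
\begin{proof}
The function $\Lambda(\cdot,t)$ is a nonnegative superposition of the functions
$e^{\lambda y}$ with $|\lambda|\leq\sigma$. This gives (2), and also (1) by
H\"older's inequality.

We have $|\cos(4\pi x_{1}y)|\leq\cosh(\sigma y)$ whether $x_{1}$ is real or
imaginary. Hence
\begin{equation}\label{Null}
\mu_{0}|k_{1}(y,t)|\leq e^{-2\pi t}\mu_{0}k_{0}(y,t)\leq\ep\Lambda(y,t).
\end{equation}
For $h\geq\xi$ we have $|k_{h}(y,t)|\leq k_{h}(0,t)$. So Lemma \ref{Sum} at $y=0$
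and (\ref{Null}) give
$$\int_{[\xi,\infty)}|k_{h}(y,t)|\,d\mu(h)\leq
u(0,t)-\Lambda(0,t)+\mu_{0}k_{1}(0,t)\leq u(0,t).$$
Substituting this and (\ref{Null}) in Lemma \ref{Sum} proves (3).
\end{proof}

Next we show that the two terms coming from the vacuum almost cancel when $t$ is
large. Put
$$v(t)=e^{2\pi\xi/t}(1-e^{-2\pi/t})\leq e^{2\pi\xi/t}\min\{1,2\pi/t\}.$$

\begin{lem}\label{Vac}
$|g_{0}(y,t)-g_{1}(y,t)|\leq v(t)$ for all $y\in\R$ and $t>0$.
\end{lem}
\begin{proof}
The Gaussian integral gives
$$g_{h}(y,t)=\sqrt{2t}\int_{\R}e^{-2\pi t\lambda^{2}}\cos(4\pi y\lambda)
\cos(4\pi x_{h}\lambda)\,d\lambda.$$
Since $\cos(4\pi x_{0}\lambda)-\cos(4\pi x_{1}\lambda)\geq0$ for real $\lambda$,
the absolute value of $g_{0}-g_{1}$ is largest at $y=0$, where it equals $v(t)$.
\end{proof}

\subsection{Main Theorem}\label{S3.2}
For $z\geq0$ put
$$p(z)=\sum_{1\leq h<\xi+z^{2}}n_{h}.$$

\begin{thm}\label{Main}
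Let $V$ be a vertex operator algebra of positive type with central charge $c>1$,
and suppose that $V\neq L(c,0)$. Put $T=c+150$.

\noindent{\rm(1)} For $z\geq1+2\sqrt{\xi}$ and $s\geq0$,
$$p(z+s+1)-p(z+s)\leq40\,e^{3c+\sigma s}\,(1+p(z)).$$
In particular, if $N\geq c+1$, then $\dim P_{N}\leq40e^{3c}$.

\noindent{\rm(2)} Suppose that $V$ is positive and strongly rational. Then
$$1+p(z)\geq\tfrac15D^{-1/2}e^{\sigma z-2c}\qquad\mbox{for $z\geq1+2\sqrt{\xi}$},$$
so that the exponent $\sigma$ in {\rm(1)} cannot be lowered. Moreover
$N\leq25\,c\,(h_{i}+d_{i})^{2}$ for every $i\neq0$.

\noindent{\rm(3)} If $N\geq2T$, then for all $s\geq0$,
$$1+p\big(\sqrt{N-\xi}+s\big)\geq3^{\,s/\sqrt{T}-0.41\,T}.$$

\noindent{\rm(4)} If $V$ is strongly generated by $r$ vectors, then
$N\leq T\,(T+3\log r)^{2}$.
\end{thm}

Parts (1) and (2) are proved in Section \ref{S3.3}, and parts (3) and (4) in
Section \ref{S3.4}. We have not tried to optimize the numerical constants.

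\subsection{Upper bounds}\label{S3.3}
The function $u(y,t)$ involves primary vectors of all weights. The following
proposition shows that it is controlled by those lying at most a bounded distance
beyond $y$. Put
$$b(t)=\sqrt{t}+2t\sqrt{\xi},\qquad E(z,t)=v(t)+e^{2\pi\xi/t}p(z),$$
and note that $E(z,t)\leq e^{2\pi\xi/t}(1+p(z))$. By Lemma \ref{Vac},
\begin{equation}\label{Split}
\Big|\,u(y,t)-\sum_{h\geq\xi+z^{2}}n_{h}g_{h}(y,t)\Big|\leq E(z,t).
\end{equation}
For $y\geq0$, the terms of this sum satisfy
\begin{equation}\label{Gauss}
\tfrac12e^{-2\pi(x_{h}-y)^{2}/t}\leq g_{h}(y,t)\leq e^{-2\pi(x_{h}-y)^{2}/t}.
\end{equation}

\begin{pro}\label{Tail}
Let $t\geq1$ and $z\geq b(t)$. Then
$$u(0,t)\leq1.02\,E(z,t)\quad\mbox{and}\quad\Lambda(z-b(t),t)\leq2.05\,E(z,t).$$
\end{pro}
\begin{proof}
We omit $t$ from the notation and write $E=E(z,t)$. Put
$$H=\sum_{h\geq\xi+z^{2}}n_{h}e^{-2\pi(x_{h}-z)^{2}/t}<\infty,\qquad
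\theta=e^{-2\pi b^{2}/t}.$$
The choice of $b$ gives
\begin{equation}\label{Choice}
\theta e^{\sigma b}=e^{-2\pi b/\sqrt{t}}\leq\ep.
\end{equation}
If $0\leq y\leq z-b$ and $x_{h}\geq z$, then $(x_{h}-y)^{2}\geq(x_{h}-z)^{2}+b^{2}$.
So (\ref{Split}) and (\ref{Gauss}) show that
\begin{equation}\label{Left}
u(y)\leq E+\theta H\qquad(0\leq y\leq z-b).
\end{equation}
By Proposition \ref{Comp} (3) it follows that
\begin{equation}\label{LeftL}
\Lambda(z-b)\leq\frac{2}{1-\ep}\,(E+\theta H).
\end{equation}

Now we estimate $u(z)$ from both sides. By (\ref{Split}), (\ref{Gauss}) and
Proposition \ref{Comp} (2), (3),
$$\tfrac12H-E\leq u(z)\leq u(0)+(1+\ep)e^{\sigma b}\Lambda(z-b).$$
With (\ref{Left}) and (\ref{LeftL}) this gives
$H\leq8.02\,e^{\sigma b}(E+\theta H)$. Multiplying by $\theta$ and using
(\ref{Choice}), we get $\theta H\leq8.02\,\ep\,(E+\theta H)$, and therefore
$\theta H\leq E/50$. The proposition now follows from (\ref{Left}) and
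(\ref{LeftL}).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Main} (1)}]
Take $t=1$, so that $b=1+2\sqrt{\xi}$, and put $y=z+s+\frac12$ and $E=E(z,1)$.
Every weight counted by $p(z+s+1)-p(z+s)$ satisfies $x_{h}\geq z$ and
$|x_{h}-y|\leq\frac12$. Hence by (\ref{Split}), (\ref{Gauss}), Proposition
\ref{Comp} and Proposition \ref{Tail},
\begin{align*}
\tfrac12e^{-\pi/2}\big(p(z+s+1)-p(z+s)\big)&\leq E+u(y,1)\\
&\leq E+u(0,1)+(1+\ep)e^{\sigma(b+s+1/2)}\Lambda(z-b,1)\\
&\leq4.1\,e^{\sigma(b+s+1/2)}E.
\end{align*}
Here $8.2\,e^{\pi/2}<40$ and $E\leq e^{2\pi\xi}(1+p(z))$. Also
$$2\pi\xi+\sigma\big(b+\tfrac12\big)=10\pi\xi+6\pi\sqrt{\xi}\leq72\xi+3=3c,$$
because the difference is a quadratic polynomial in $\sqrt{\xi}$ with negative
discriminant. This proves the first assertion.

If $N\geq c+1$, then $N-\xi\geq2+8\xi\geq(1+2\sqrt{\xi})^{2}$. So we may take
$z=\sqrt{N-\xi}$ and $s=0$, and then $p(z)=0$.
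\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Main} (2)}]
Take $t=1$ again. Keeping only the atom of $\mu$ at $0$ in $\Lambda$, we obtain
from Proposition \ref{Tail}
$$\tfrac12\mu_{0}e^{2\pi\xi}e^{\sigma(z-b)}\leq\Lambda(z-b,1)\leq
2.05\,e^{2\pi\xi}(1+p(z)).$$
Since $\mu_{0}=D^{-1/2}$ and $\sigma b=8\pi\xi+4\pi\sqrt{\xi}\leq48\xi+2=2c$, the
first assertion follows.

For the second, let $i\neq0$, take $t=7(h_{i}+d_{i})\geq7$, and suppose that
$N>ct^{2}/2$. Then
$$N-\xi>\tfrac12t^{2}+12\xi t^{2}-\xi\geq2t+8\xi t^{2}\geq b(t)^{2}.$$
So Proposition \ref{Tail} applies with $z=\sqrt{N-\xi}$, and gives
$u(0,t)\leq1.02\,v(t)$. The module $M^{i}$ has $L(c,h_{i})$ as a composition
factor, and $h_{i}>0$. By (\ref{Vir}) and (\ref{Dom}),
$$e^{2\pi(\xi-h_{i})/t}\leq\eta(1/t)Z_{M^{i}}(1/t)\leq d_{i}\,u(0,t)\leq
1.02\,d_{i}\,\frac{2\pi}{t}\,e^{2\pi\xi/t}.$$
Since $e^{-2\pi h_{i}/t}\geq1-2\pi h_{i}/t$, we get
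$t\leq2.04\,\pi(h_{i}+d_{i})<t$, which is absurd. Thus
$N\leq ct^{2}/2\leq25\,c\,(h_{i}+d_{i})^{2}$.
\end{proof}

\subsection{Lower bounds}\label{S3.4}
In this section we take $t=T=c+150$. Since $2\pi\xi/T<\pi/12$, we have
\begin{equation}\label{Small}
e^{2\pi\xi/T}<1.3,\qquad v(T)<\frac{1.3\cdot2\pi}{151}<0.055.
\end{equation}
We first show that one primary vector is enough to make $\Lambda$ grow.

\begin{pro}\label{Grow}
Suppose that $2T\leq N<\infty$, and put $a=\sqrt{N-\xi}$. Then
$$\Lambda(a+s,T)\geq0.38\cdot3^{\,s/\sqrt{T}}\qquad\mbox{for all $s\geq0$}.$$
\end{pro}
\begin{proof}
We omit $T$ from the notation. We have $a\geq\sqrt{T}$ and $p(a)=0$, so
$E(a,T)=v(T)$. Put
$$G=\sum_{h\geq N}n_{h}e^{-2\pi(x_{h}-a)^{2}/T}.$$
The term $h=N$ shows that $G\geq1$, and hence $v(T)<0.055\,G$ by (\ref{Small}).
Apply (\ref{Split}) and (\ref{Gauss}) with $z=a$. As in the proof of
(\ref{Left}), we find
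$$u(y)\leq\ep G+v(T)\leq0.057\,G\qquad(0\leq y\leq a-\sqrt{T}),$$
while
$$u(a)\geq\tfrac12G-v(T)\geq0.445\,G.$$
So Proposition \ref{Comp} (3) gives
$$\Lambda(a-\sqrt{T})\leq\frac{0.114\,G}{1-\ep}\leq0.115\,G,\qquad
\Lambda(a)\geq\frac{0.388\,G}{1+\ep}\geq0.38\,G.$$
Thus $\Lambda$ is not identically zero, and
$\Lambda(a)\geq3\Lambda(a-\sqrt{T})$. By Proposition \ref{Comp} (1), the slope of
$\log\Lambda$ on $[a,\infty)$ is at least $(\log3)/\sqrt{T}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Main} (3)}]
Put $a=\sqrt{N-\xi}$ and $b=b(T)$. Since $4\xi\leq c/6$ and
$\sqrt{cT}\leq T-75$,
$$\frac{b}{\sqrt{T}}=1+2\sqrt{\xi T}\leq1+\frac{T-75}{\sqrt{6}}\leq0.41\,T-2.$$
If $s<b$, then the right-hand side of the asserted inequality is less than $1$.
If $s\geq b$, then Proposition \ref{Grow}, Proposition \ref{Tail} with $z=a+s$,
and (\ref{Small}) give
$$0.38\cdot3^{(s-b)/\sqrt{T}}\leq\Lambda(a+s-b,T)\leq2.05\cdot1.3\,(1+p(a+s)).$$
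Hence $1+p(a+s)\geq3^{(s-b)/\sqrt{T}-2}\geq3^{\,s/\sqrt{T}-0.41\,T}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{Main} (4)}]
We may assume that $N\geq2T$. Take
$$s=\sqrt{2N-\xi}-\sqrt{N-\xi}\geq(\sqrt{2}-1)\sqrt{N}\geq0.41\sqrt{N}.$$
Then $p(\sqrt{N-\xi}+s)=\sum_{1\leq h<2N}n_{h}$. By Lemma \ref{Gen} and part (3),
$$r\geq3^{\,0.41(\sqrt{N/T}-T)}.$$
Since $0.41\log3>\frac13$, we obtain $\sqrt{N/T}\leq T+3\log r$.
\end{proof}

This completes the proof of Theorem \ref{Main}.

\subsection{Rational vertex operator algebras with few generators}\label{S3.5}
We now drop the assumption $c>1$. A positive strongly rational vertex operator
algebra has effective central charge equal to $c$, so the following known results
apply to it.

\begin{thm}\label{Known}
Let $V\neq\C$ be positive and strongly rational.

\noindent{\rm(1) (\cite{DZ})} If $c<1$, then $V$ is an extension of a minimal
model $L(c_{p,q},0)$ by finitely many irreducible modules.

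\noindent{\rm(2) (\cite{DL})} If $V$ is an extension of a unitary minimal model,
then $V$ is that minimal model, its $\Z_{2}$ simple current extension, or one of
four exceptional extensions.

\noindent{\rm(3) (\cite{GR,X}, see also \cite{CGG})} If $c=1$, then $V$ is
isomorphic to $V_{L}$ or $V_{L}^{+}$ for a positive definite even lattice $L$ of
rank one, or to $V_{A_{1}}^{G}$ for $G=A_{4},S_{4}$ or $A_{5}$.
\end{thm}

The four exceptional extensions in (2) have $N\leq26$. In (3) we have $N=1$ for
$V_{L}$, $N\leq4$ for $V_{L}^{+}$, and $N=9,16,36$ for the other three algebras.

\begin{cor}\label{Class}
Let $V\neq\C$ be a positive strongly rational vertex operator algebra which is
strongly generated by $r$ vectors. Suppose that $V$ has no nonzero primary vector
of weight $h$ for
$$1\leq h\leq(r+150)(r+150+3\log r)^{2}.$$
Then $V$ is a unitary minimal model or the $\Z_{2}$ simple current extension of
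one.
\end{cor}
\begin{proof}
By Theorem \ref{Smat} (1) and positivity,
\begin{equation}\label{Cardy}
\log Z_{V}(1/t)\sim\frac{\pi c}{12}\,t\qquad(t\to\infty).
\end{equation}
The ordered monomials in the negative modes of the strong generators span $V$.
Hence $\sum_{n}(\dim V_{n})q^{n}$ is bounded coefficientwise by
$\prod_{n\geq1}(1-q^{n})^{-r}$, and (\ref{Cardy}) gives $c\leq r$. So $c>1$ is
excluded by Proposition \ref{Ex} (1) and Theorem \ref{Main} (4), since $L(c,0)$ is
not rational for $c>1$. The case $c=1$ is excluded by Theorem \ref{Known} (3).

Thus $V$ is a finite extension of some $L(c_{p,q},0)$, where
$c=1-6(p-q)^{2}/pq$. The characters of this minimal model satisfy (\ref{Cardy})
with $1-6/pq$ in place of $c$. Therefore $|p-q|=1$, that is, the minimal model is
unitary. The corollary now follows from Theorem \ref{Known} (2).
\end{proof}

\end{document}
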